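\documentclass{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\res}{res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}

\begin{document}

\title{A Wronskian proof of the deformed Riemann bilinear identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smirnov's bilinear identity for deformed
hyperelliptic integrals. Its left hand side is a value of the Wronskian of
two solutions to a difference equation. The Wronskian is constant by
Liouville's theorem, and its value at infinity is the intersection number.
\end{abstract}

\maketitle

The form factors of the sine-Gordon model are built from integrals which
deform the periods of a hyperelliptic curve, and Smirnov \cite{S} found that
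these integrals obey an analogue of the Riemann bilinear identity. His proof
writes the bilinear expression as a double integral, transforms the integrand
by an identity for a Cauchy kernel, and shifts one of the contours. Two
difficulties remain in that computation. For coupling $\xi\le 2\pi(n-1)$,
where $n-1$ is the genus, the double integral need not converge, and the
kernel is not among the integrands for which the regularization is defined.
For $\xi<\pi$ the kernel has extra poles, whose cancellation is stated without
proof. The paper \cite{BBS} calls the proof for generic coupling rather
complicated, and gives a simple proof of a consequence of the identity at
integer $\pi/\xi$. The double integral method is worked out in detail, for
related integrals, in \cite{S2}. The proof given here has no double integral
and no kernel, so neither difficulty arises. It uses three elementary
properties of one Mellin transform, a telescoping sum and Liouville's theorem,
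and it is the same for large and small $\xi$.

We first recall the integrals \cite{S,Book}. Fix $\xi>0$ and real numbers
$\be_1,\dots,\be_{2n}$, and put
\begin{gather*}
\la=\frac{\xi}{2\pi},\qquad a^z=e^{z\al/\la},\quad b_j^z=e^{z\be_j/\la},
\qquad A=e^{\al}=a^{\la},\quad B_j=e^{\be_j},\\
\tau^z=e^{\pi^2iz/\xi},\qquad [z]=\tau^z-\tau^{-z},\\
P(a)=\prod_{j=1}^{2n}(a-b_j)=\sum_{m=0}^{2n}P_m a^m,\qquad
D(A)=\prod_{j=1}^{2n}(A^2+B_j^2).
\end{gather*}
A shift of $\al$ by $\pi i/2$ multiplies $a^z$ by $\tau^z$ and $A$ by $i$.
The function $1/\sqrt{P(a)}$ is replaced by
\[
\Phi(\al)=\prod_{j=1}^{2n}\varphi(\al-\be_j)\,
e^{-\frac12(\frac{\pi}{\xi}+1)(\al+\be_j)},
\]
where
\[
\varphi(\al)=C\exp\Bigl(-2\int_0^\infty
\frac{\sin^2\frac{k\al}{2}\,\sh\frac{\pi+\xi}{2}k}
{k\,\sh\frac{\xi k}{2}\,\sh\pi k}\,dk\Bigr)
=\frac{e^{\pi i/4}}{\mathsf S(\frac\pi2+i\al)\,\mathsf S(\frac\pi2-i\al)}
\]
and $\mathsf S$ is the double sine function with periods $2\pi,\xi$ (cf.\
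\cite[\S2.2]{JMT}). We take for granted only the following facts, which
restate the standard properties of the double sine \cite[Appendix A]{KLS}.
The function $\varphi$ is even and meromorphic in $\al$. It is analytic in
$(\al,\xi)$ away from the points $\al=\pm i(\frac\pi2+2\pi m+\xi k)$, with
integers $m,k\ge0$, and those of these points which have
$|\Im\al|<\frac{5\pi}2$ are at most simple poles. Finally,
$1/(\varphi(\al)\varphi(\al+\pi i))
=4\ch\al\,\sh\frac\pi\xi(\al+\frac{\pi i}2)$.
The last relation reads
\begin{equation}\label{prod}
\Phi(\al)\,\Phi(\al-\pi i)\,P(a\tau^{-1})=\frac{(-1)^n}{D(A)},
\end{equation}
and, as the right hand side is $\pi i$-periodic, it implies
\begin{equation}\label{shift}
\Phi(\al+2\pi i)\,P(a\tau^3)=\Phi(\al)\,P(a\tau).
\end{equation}

A deformed cycle is a linear combination $L(A)$ of $A,A^2,\dots,A^{2n-1}$. The
period of a polynomial $Q(a)$ over $L$ and the intersection number of two
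cycles are
\begin{gather*}
\langle Q,L\rangle=\int_{-\infty}^{\infty}\Phi(\al)\,L(A)\,aQ(a)\,d\al,\\
L\circ M=\int_{-\infty}^{\infty}
\frac{L(A)M(-A)-L(-A)M(A)}{D(A)}\,\frac{dA}{A}.
\end{gather*}
Divergent periods are regularized as in \cite{S}; the rule is recalled in the
Appendix. The differentials of the first and second kind correspond to
\[
R_p(a)=a^{p-1},\qquad
S_p(a)=\Bigl(\sum_{k=n}^{2n-p}+\frac12\sum_{k=1}^{n-1}\Bigr)
[k-p]\,P_{k+p}\,a^{k-1},\qquad 1\le p\le n-1.
\]
The statement to be proved is that \emph{for any two deformed cycles}
\begin{equation}\label{main}
\sum_{p=1}^{n-1}\bigl(\langle R_p,L\rangle\langle S_p,M\rangle
-\langle S_p,L\rangle\langle R_p,M\rangle\bigr)
=\frac{(-1)^n\xi}{2i}\;L\circ M .
\end{equation}
The numerical factor is omitted in \cite{S} and can be absorbed into $S_p$.
Cycles with a constant term have to be excluded, as the example $n=1$, $L=1$,
$M=A$ shows. At rational $\la$, where the regularization may be ambiguous, the
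periods are understood as limits in $\xi$. We check in the Appendix that these
limits exist and that the periods are continuous in $\xi$ and the $\be_j$. So
from now on \emph{$\la$ is irrational and the $\be_j$ are distinct}.

In this case the regularization is Hadamard's finite part (see the Appendix),
which is defined as follows. Let $F(\al)$ have asymptotic expansions in
exponentials $e^{\mu\al}$, $\mu\ne0$, as $\Re\al\to\pm\infty$, uniformly in
horizontal strips. Take partial sums $E_\pm$ such that $F-E_\pm$ decays
exponentially at the corresponding end, and let $\widehat E_\pm$ be their
primitives without constant term. The finite part of the integral along the
horizontal line through $\al_0$ is
\begin{equation}\label{fp}
\int_{\al_0-\infty}^{\al_0}(F-E_-)\,d\al
+\int_{\al_0}^{\al_0+\infty}(F-E_+)\,d\al
+\widehat E_-(\al_0)-\widehat E_+(\al_0).
\end{equation}
It depends only on $F$ and the line, is linear in $F$, and is invariant under
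translation of the variable. The line can be moved by the usual residue
theorem: apply it to $F-E_\pm$ in the two half-strips, and note that the
integrals along their common side cancel the change of the last two terms.
Integrals along horizontal lines are taken in this sense below. The expansions
we need, also derived in the Appendix, are
\begin{equation}\label{exp}
\Phi(\al)L(A)\simeq\sum_{j\ge0,\ l\ge1}c^\pm_{jl}\,a^{\mp(j+l\la)},
\qquad \Re\al\to\pm\infty .
\end{equation}

The idea is to let the power of $a$ in a period become a complex variable. Put
\[
f(z)=\int_{-\infty}^{\infty}\Phi(\al)L(A)\,a^z\,d\al,\qquad
g(z)=\int_{-\infty}^{\infty}\Phi(\al)M(A)\,a^z\,d\al,
\]
so that $f(k)=\langle a^{k-1},L\rangle$ and $g(k)=\langle a^{k-1},M\rangle$.
Here are the three properties of $f$; those of $g$ are the same.

\medskip
\textbf{1. Poles.} \emph{The function $f$ is meromorphic, and its poles lie in
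the set}
\[
\Sigma=\{\pm(j+l\la):\ j,l\in\mathbb Z,\ j\ge0,\ l\ge1\}.
\]
Indeed, let $z$ range over a vertical strip and use \eqref{fp} with $\al_0=0$
and sufficiently long partial sums of \eqref{exp}. The two integrals are
holomorphic and bounded in the strip, and the other terms form a finite linear
combination of the fractions $1/(z\mp(j+l\la))$. Note that $\Sigma$ contains
no integers.

\medskip
\textbf{2. The difference equation.} \emph{One has}
\begin{equation}\label{rec}
\sum_{m=0}^{2n}P_m\,[m+2z]\,f(z+m)=0 .
\end{equation}
This is the analogue of $\oint d(a^z\sqrt{P(a)})=0$. To prove it take $z$
non-real. The function $\Phi(\al)P(a\tau^{-1})L(A)a^z$ is holomorphic for
$0\le\Im\al\le2\pi$, because $P(a\tau^{-1})$ vanishes at the points
$\be_j+\frac{\pi i}2+i\xi k$. So its integrals along the two boundary lines
are equal. By \eqref{shift} this means that
$\sum_m P_m\tau^{-m}f(z+m)=\sum_m P_m\tau^{m+4z}f(z+m)$, which is \eqref{rec}.

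\medskip
\textbf{3. Asymptotics.} \emph{Let $r_j^\pm$ be the residue of $\Phi$ at
$\be_j\pm\frac{\pi i}2$. As $\Im z\to\pm\infty$, uniformly for bounded
$\Re z$,}
\begin{equation}\label{as}
\tau^{\mp z}f(z)=\pm2\pi i\sum_{j=1}^{2n}r_j^\pm\,L(\pm iB_j)\,b_j^z+o(1).
\end{equation}
Move the line of integration to $\Im\al=\pm(\frac\pi2+\varepsilon)$, where
$0<\varepsilon<\min(\xi,\pi)$. It crosses only the simple poles
$\be_j\pm\frac{\pi i}2$, which give the sum. On the new line
$\tau^{\mp z}a^z=e^{\pm i\varepsilon z/\la}\,e^{z\Re\al/\la}$. The first
factor tends to zero, and the integral of $\Phi L$ against the second stays
bounded, by \eqref{fp} as in Property 1.

\medskip
\textbf{The proof of the bilinear identity.} The equation \eqref{rec} is
carried to its adjoint by $z\to-z$. Its Wronskian, or Lagrange's bilinear
concomitant, is
\[
W(s)=\sum_{m=0}^{2n}P_m\sum_{p=1}^{m}[m-2p-2s]\,f(s+p)\,g(m-p-s).
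\]
We show that $W$ is constant, and compare its values at $0$ and at $i\infty$.

\emph{The function $W$ has period $1$.} Replacing $s$ by $s-1$ amounts to
letting $p$ run from $0$ to $m-1$. Hence $W(s-1)-W(s)$ equals
\[
f(s)\sum_{m=0}^{2n}P_m[m-2s]\,g(m-s)+g(-s)\sum_{m=0}^{2n}P_m[m+2s]\,f(m+s),
\]
and both sums vanish by \eqref{rec}.

\emph{The function $W$ is entire.} If $s$ is a pole, then by Property 1 we
have $s+k\in\Sigma$ for some integer $k$ with $|k|\le2n$. By periodicity the
same holds for every point of $s+\mathbb Z$, so the set
$\Sigma\cap(s+\mathbb Z)$ is unbounded in both directions. But $\la$ is
irrational, so this set is a single one-sided progression
$\pm(l\la+\mathbb Z_{\ge0})$, a contradiction.

\emph{The function $W$ is constant.} Let $0\le\Re s\le1$ and
$\Im s\to\pm\infty$. By \eqref{as} each product $f(s+p)g(m-p-s)$ is
$O(|\tau^{\pm2s}|)$, while $[m-2p-2s]=O(|\tau^{\mp2s}|)$. So $W$ is bounded,
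and Liouville's theorem applies.

At $s=0$ the terms with $p=m$ add up to zero by \eqref{rec}, and what is left
is
\[
W(0)=\sum_{p,k\ge1,\ p+k\le2n}[k-p]\,P_{k+p}\,f(p)\,g(k).
\]
This is the left hand side of \eqref{main}, since the coefficients are
antisymmetric in $p,k$ and every pair except $p=k=n$ has an entry less than
$n$.

Now let $s\to+i\infty$. Then $[m-2p-2s]=\tau^{-(s+p)}\tau^{m-p-s}(1+o(1))$,
and \eqref{as} gives
\[
W(s)=4\pi^2\sum_{j,l=1}^{2n}r_j^+r_l^-\,L(iB_j)M(-iB_l)\,b_j^sb_l^{-s}
\sum_{m=0}^{2n}P_m\sum_{p=1}^m b_j^p\,b_l^{m-p}+o(1).
\]
The sum over $m$ and $p$ equals $b_j\,(P(b_j)-P(b_l))/(b_j-b_l)=0$ if
$j\ne l$, and $b_jP'(b_j)$ if $j=l$. Taking the residue of \eqref{prod} at
$\al=\be_j+\frac{\pi i}2$ we find
\[
r_j^+r_j^-\,b_jP'(b_j)=(-1)^n\la\res_{A=iB_j}\frac1{A\,D(A)} .
\]
Therefore
\begin{align*}
W(0)=W(i\infty)
&=(-1)^n\,2\pi\xi\sum_{j=1}^{2n}\res_{A=iB_j}\frac{L(A)M(-A)}{A\,D(A)}\\
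&=\frac{(-1)^n\xi}{i}\int_{-\infty}^{\infty}\frac{L(A)M(-A)}{A\,D(A)}\,dA ,
\end{align*}
because the integrand is regular at $0$ and is $O(A^{-3})$ at infinity. The
substitution $A\to-A$ shows that the last integral is $\frac12L\circ M$. This
proves \eqref{main}.\qed

\medskip
We end with some remarks on the origin of the ingredients. The continuation of
the periods in the exponent of $a$, the expansions \eqref{exp} and the
location of the poles are in Jimbo, Miwa and Smirnov \cite[\S3]{JMS}. Property
2 is the vanishing of deformed exact forms \cite{S}, with a complex exponent.
Fixing a periodic entire Wronskian by its asymptotics is a familiar step in
the theory of Baxter equations; see the argument of Al.~Zamolodchikov recalled
in \cite[\S1]{S2}. Quadratic relations between hypergeometric series are
obtained from the pairing of an equation with its dual by Beukers and Jouhet
\cite{BJ}, and pairings given by sums of residues appear in Tarasov's bilinear
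identity for $q$-hypergeometric integrals \cite{T}. What appears to be new is
the observation that the two sides of \eqref{main} are two values of one
Wronskian in the exponent of $a$. The proof also gives somewhat more than
\eqref{main}: the equality $W(s)=W(i\infty)$ is a bilinear identity for the
periods twisted by $a^{s}$ and $a^{-s}$.

\section*{Appendix}

Here we derive the expansions \eqref{exp} and compare the finite part with the
regularization used in \cite{S}.

For $\al>0$, differentiate the integral defining $\varphi$, extend it to the
whole $k$-axis, and lift the contour above $k=0$. This gives
\[
\frac{\varphi'(\al)}{\varphi(\al)}=-\frac12\Bigl(\frac\pi\xi+1\Bigr)
+\frac i2\int_{\Im k=N+|\Re k|}
\frac{\sh\frac{\pi+\xi}2k}{\sh\frac{\xi k}2\,\sh\pi k}\;e^{ik\al}\,dk
\]
with a small $N>0$. The formula continues to the sector $|\Im\al|<\Re\al$,
where $|e^{ik\al}|\le e^{-N\Re\al}$ on the contour. Hence
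$\varphi(\al)=O(e^{-\frac12(\frac\pi\xi+1)\Re\al})$ there, locally uniformly
in $\xi>0$. If $\la$ is irrational, increasing $N$ picks up simple poles at
$k=il$ and $k=ij/\la$, which contribute multiples of $A^{-l}$ and $a^{-j}$.
Now integrate, exponentiate and use that $\varphi$ is even. We find that
$\Phi$ is asymptotic to $a^{-n}A^{-2n}$ times a power series in
$a^{-1},A^{-1}$ as $\Re\al\to+\infty$, and to a power series in $a,A$ as
$\Re\al\to-\infty$. Multiplication by $L$ gives \eqref{exp}.

The regularization of \cite{S} is as follows. Choose a polynomial $q$ with
$q(0)=0$ such that
\[
\rho(a)=aQ(a)+q(a)-q(a\tau^{-4})\,\frac{P(a\tau^{-1})}{P(a\tau^{-3})}
\]
is $O(a^n)$ as $a\to\infty$. (In the notation of \cite{S}, $q=aQ_2(a\tau^4)$
and $\rho=aQ_1(a)/P(a\tau^{-3})$.) Then
\begin{equation}\label{A}
\langle Q,L\rangle=\int_{\Im\al=c}\Phi L\rho\,d\al
+\oint_\Gamma\Phi Lq\,d\al ,\tag{A}
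\end{equation}
where $c$ is slightly less than $\pi/2$ and $\Gamma$ goes counterclockwise
around the points $\be_j-\frac{\pi i}2-i\xi k$, $0\le k\le\pi/\xi$. These
points include all the poles of $\Phi$ with $c-2\pi\le\Im\al\le c$. Both
integrals converge.

Put $h=\Phi Lq$. By \eqref{shift},
\[
\Phi L\,aQ=\Phi L\rho+h(\al-2\pi i)-h(\al).
\]
Each term has expansions in monomials $a^jA^l$ with $l\ne0$, so for irrational
$\la$ we may take finite parts along $\Im\al=c$. On the left the line can be
moved back to the real axis, and on the right the residue theorem gives
\eqref{A}. Thus the two regularizations agree.

For $Q=R_p$ we can take $q=0$. For $Q=S_p$ we can take for $q$ the part of
positive degree of $-\tau^{-2p}a^{-p}P(a\tau)$. Indeed, the whole of this
Laurent polynomial would give
\[
\rho=aS_p(a)-\sum_{k=-p}^{2n-p}[k-p]\,P_{k+p}\,a^k=O(a^{n-1}),
\]
and the omitted part changes $\rho$ by $O(1)$. With these choices $q$ depends
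continuously on $\xi>0$ and the $\be_j$. Keeping the contours fixed near a
given value of the parameters, we see by dominated convergence that \eqref{A}
does too. This is the continuity used above. It shows that \eqref{main} holds
for all $\xi>0$ and all real $\be_j$, with the periods given by \eqref{A} and
these $q$.

If $\tau^{4j}\ne1$ for $1\le j\le n-1$, any other admissible $q$ of degree
less than $2n$ gives the same periods. A monomial $a^d$ in $q$ contributes
$(1-\tau^{4(n-d)})a^d+O(a^{d-1})$ to $\rho$, so two such choices differ by a
polynomial of degree at most $n$. Adding a fixed polynomial of this kind to
$q$ does not change \eqref{A} for irrational $\la$, and hence, by continuity,
for any $\la$.

At the remaining values of $\xi$ the limit is essential. For example, let
$\xi=\pi$ and $n=2$. Then $a=A^2$, $\Phi=-1/D(A)$ and $S_1=0$, but the above
$q$ gives $\rho=0$ and $\Phi q=A^{-2}+O(A^{-8})$, so that
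$\langle S_1,A^m\rangle=2\pi i\,\delta_{m,2}$. For $L=A$, $M=A^2$ both sides
of \eqref{main} are then equal to $-2\pi i\int_0^\infty A^2\,dA/D(A)$, which
is an independent check of the numerical factor.

\end{document}
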